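\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Var}{Var}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\begin{center}{\Large\textbf{Exact synthetic thermal baths for bosonic atoms in a one-dimensional optical lattice via short-range Markovian feedback}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
We show that weak density measurements and Markovian feedback on the tunneling can act as an exact thermal bath for non-interacting bosons in an open chain, for any number $M$ of sites, any number $N$ of atoms and any temperature $T>0$. The scheme of Wu and Eckardt achieves this for $M\le3$. Nearest-neighbor feedback suffices for $T\ge4J/\pi$, where $J$ is the tunneling rate. At lower temperatures a range of order $(J/T)^2$ suffices, independently of $M$ and $N$. Nearest-neighbor current feedback cannot be exact at low temperatures once $M\ge6$ and $N\ge2$. Nevertheless, one measurement and one nearest-neighbor feedback operator reach a fidelity above $0.99$ for all $M$, $N$ and $T$, and at fixed $T$ the infidelity vanishes as $M^{-3}$ or faster. For interacting atoms on a fixed lattice, nearest-neighbor feedback gives an infidelity $O(N^{-6})$ when $UN$ and $T/N$ are held fixed, where $U$ is the interaction strength. All results are analytic and refer to the limit of weak measurement.
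}

\tableofcontents

\section{Introduction}

Ultracold atoms in optical lattices are so well isolated that a thermal environment has to be supplied by the experimenter. Ideally it has a tunable temperature, conserves the number of atoms and needs only simple controls. Continuous density measurement with Markovian feedback~\cite{Wiseman} is a natural candidate. Wu and Eckardt used it to prepare eigenstates~\cite{WEcool}, to synthesize a thermal bath~\cite{WE}, and to drive heat currents between two such baths~\cite{WEheat}. The bath of Ref.~\cite{WE} uses one weighted sum of densities and one nearest-neighbor current. Without interactions it obeys detailed balance for two and three sites. For longer chains it is approximate. The lowest single-particle fidelity was found numerically to decay as $1.12M^{-0.04}$, dropping below $0.99$ near $M=10$ and below $0.9$ near $M=150$.

Exact thermalization is known to be possible with more demanding operators. The jump operators of Davies~\cite{Davies} resolve individual transition frequencies. Those of recent Gibbs samplers~\cite{CKG,DLL} are time integrals of evolved operators and have tails on all sites. These samplers can be approximated by coupling the system to quantum ancillas~\cite{Ong,CDZ}. Generators made of short-range operators include high-temperature equations of the Caldeira--Leggett type~\cite{CL,Diosi} and few-site dissipators~\cite{Palmero,Tupkary}. These are designed to thermalize approximately. We are not aware of an exact scheme for long chains that uses only density measurements and feedback of bounded range.

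Here we construct such a scheme. The main idea is that, on an open chain, suitably correlated density profiles give the transition rates a prescribed dependence on the transferred energy. This supplies the frequency selectivity that memoryless short-range feedback lacks. We also determine a limit of nearest-neighbor feedback, and give a one-channel scheme whose fidelity stays above $0.99$ for every system size.

The paper is organized as follows. Section~\ref{sec:fb} recalls the feedback master equation, and Section~\ref{sec:model} defines the model. Section~\ref{sec:free} contains the main results, for non-interacting atoms. We begin with four and five sites (Section~\ref{sec:small}), continue with general $M$ (Section~\ref{sec:general}) and low temperatures (Section~\ref{sec:low}), and then bound the system-size dependence for one channel (Section~\ref{sec:size}). Interactions are treated in Section~\ref{sec:int}, and Section~\ref{sec:concl} concludes.

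\section{Markovian feedback control}
\label{sec:fb}

A \emph{channel} is a pair $(c,F)$ of Hermitian operators. The operator $c$ is measured by homodyne detection, and $F$ times the signal is added to the Hamiltonian. For independent channels of overall strength $\gamma$, the averaged state obeys~\cite{Wiseman} ($\hbar=k_B=1$)
\begin{equation}\label{me}
\dot\rho=-i[H+\gamma H_{\rm fb},\rho]+\gamma\sum_k\Big(A_k\rho A_k^\dag-\tfrac12\{A_k^\dag A_k,\rho\}\Big),
\qquad A_k=c_k-iF_k ,
\end{equation}
with $H_{\rm fb}=\frac12\sum_k\{c_k,F_k\}$. A channel $(c,0)$ is an unread measurement, and a channel $(0,F)$ is classical white noise. A detection efficiency $\eta<1$ amounts to adding the channel $(0,\sqrt{1/\eta-1}\,F)$. We take $\eta=1$ unless stated otherwise.

Like Ref.~\cite{WE}, we study weak measurements. Suppose first that $H$ is non-degenerate, with eigenstates $|a\rangle$. The off-diagonal part of $\dot\rho=0$ shows that the coherences of a steady state are $O(\gamma)$. The diagonal part then shows that, as $\gamma\to0$, every accumulation point of the populations solves the Pauli equation
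\begin{equation}\label{pauli}
\sum_b\big(W_{ab}\,p_b-W_{ba}\,p_a\big)=0,\qquad W_{ab}=\sum_k|\langle a|A_k|b\rangle|^2 .
\end{equation}
The term $H_{\rm fb}$ drops out, since its commutator with a diagonal state has zero diagonal. If Eq.~\eqref{pauli} has a unique normalized solution, the steady state converges to it.

Degeneracies can produce spurious steady states~\cite{WEcool}. We lift them by a static perturbation $\mu V$ and let $\mu\to0$ after $\gamma\to0$, keeping the channels fixed. The limit again solves Eq.~\eqref{pauli} in an eigenbasis of $H$. From now on $\rho_{\rm ss}$ denotes this limit.

\section{Model}
\label{sec:model}

We consider $N$ bosons on an open chain of $M\ge2$ sites,
\begin{equation}
H=-J\sum_{l=1}^{M-1}\big(a_l^\dag a_{l+1}+a_{l+1}^\dag a_l\big)+\frac U2\sum_{l=1}^M n_l(n_l-1),\qquad J>0 .
\end{equation}
The target is the canonical state $\rho_T\propto e^{-\beta H}$ at temperature $T=1/\beta>0$. We call a scheme \emph{exact} if the weights of $\rho_T$ are the unique solution of Eq.~\eqref{pauli}. Otherwise we use the fidelity $f={\rm tr}(\rho_T^{1/2}\rho_{\rm ss}\rho_T^{1/2})^{1/2}$.

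As in Ref.~\cite{WE}, every measured operator is a real \emph{density profile}
\begin{equation}
Z=\sum_{l=1}^M z_ln_l ,
\end{equation}
which can be probed with structured light~\cite{Elliott}. The feedback has \emph{range} $r$ if every $F_k$ is a combination of terms $a_l^\dag a_{l'}$ with $|l-l'|\le r$. The range limits the tunneling distance only; a channel may act on the whole chain, as it does in Ref.~\cite{WE}. In a \emph{nearest-neighbor scheme}, every $F_k$ is a real combination of the bond currents $I_l=-i(a_l^\dag a_{l+1}-a_{l+1}^\dag a_l)$. Reference~\cite{WE} weights all bonds equally. We allow the weights to depend on the bond, as in Ref.~\cite{WEheat}.

It is convenient to define
\begin{equation}
\cY O=\frac\beta2[H,O],\qquad \langle a|\cY O|b\rangle=y_{ab}\langle a|O|b\rangle,\qquad y_{ab}=\frac\beta2(E_a-E_b).
\end{equation}
For every $U$, the continuity equation gives
\begin{equation}\label{cont}
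-i\cY Z=\frac{\beta J}2\sum_{l=1}^{M-1}(z_l-z_{l+1})I_l .
\end{equation}
The nearest-neighbor channels are therefore precisely the pairs $(Z,-i\cY Z')$ formed from two profiles. Their amplitudes are
\begin{equation}\label{amp}
\langle a|A|b\rangle=\langle a|Z|b\rangle-y_{ab}\langle a|Z'|b\rangle .
\end{equation}
For comparison, the choice $F=-i\tanh(\cY/2)c$ gives detailed balance for any $H$, in the manner of Ref.~\cite{DLL}. In general, however, it has unbounded range, and for $U\neq0$ it is not a one-body operator.

\section{Non-interacting case}
\label{sec:free}

For $U=0$ we will establish the following statements. In all the schemes that we construct, the channels are independent of $N$.
\begin{itemize}
\item[(A)] For $M=4$ and $M=5$, one nearest-neighbor channel is exact at every temperature.
\item[(B)] For every $M$ and $T\ge4J/\pi$, there is an exact nearest-neighbor scheme with at most $2(M+1)$ channels.
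\item[(C)] For every $M$ and $T<4J/\pi$, there is an exact scheme with at most $3(M+1)$ channels and range $r\le C(J/T)^2$. Here $C$ is an absolute constant.
\item[(D)] There is an absolute constant $c_0>0$ such that no nearest-neighbor scheme is exact if $T<c_0J$, $M\ge6$ and $N\ge2$.
\item[(E)] One explicit nearest-neighbor channel gives $f>0.992$ for all $M$, $N$ and $T$. If $T\ge2\pi J/(M+1)$, it also gives $1-f\le(J/T)^4/(5M^3)$.
\end{itemize}

Before deriving them we collect three facts. Put $L=M+1$ and $\alpha=\pi/L$. The single-particle eigenstates $|j\rangle$, $j=1,\dots,M$, have wave functions $\sqrt{2/L}\,\sin(j\alpha l)$ and energies $E_j=-2J\cos(j\alpha)$. We write $\nu_j$ for their occupations.

\paragraph{Degeneracies.} The perturbation $V=n_1$ lifts all many-body degeneracies. Indeed, the perturbed energies $E_j(\mu)$ are simple and analytic for all real $\mu$. They solve $1/\mu=\frac2L\sum_i\sin^2(i\alpha)/(E-E_i)$. Suppose that $\sum_jd_jE_j(\mu)$ vanishes identically. As $\mu\to+\infty$ only $E_M(\mu)$ diverges, so $d_M=0$. The other roots continue analytically through $1/\mu=0$, where $E_j$ turns into $E_{j+1}$. Thus $(0,d_1,\dots,d_{M-1})$ is again a relation, and iteration gives $d=0$. Hence, at fixed $N$, the Fock states are non-degenerate for all small $\mu\ne0$, and Eq.~\eqref{pauli} holds in the Fock basis.

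\paragraph{Detailed balance.} An atom jumps from $j$ to $i$ at the rate $R_{ij}\nu_j(\nu_i+1)$, where $R_{ij}=\sum_k|\langle i|A_k|j\rangle|^2$~\cite{Vorberg}. A scheme is exact for every $N$ if the nonzero rates connect all levels and
\begin{equation}\label{db}
R_{ij}=e^{-2y_{ij}}R_{ji}\qquad(i\neq j).
\end{equation}
For $N\ge2$, condition~\eqref{db} is also necessary. With $X_j=e^{-\beta E_j}$, the Gibbs weights solve Eq.~\eqref{pauli} at the configuration $\nu$ if and only if
\[
\sum_{i\ne j}R_{ij}\big[(X_j/X_i)\,\nu_i(\nu_j+1)-\nu_j(\nu_i+1)\big]=0 .
\]
The configurations with all atoms in one level show that the terms linear in $\nu$ vanish. Those with two occupied levels then show that the coefficient $(X_j-X_i)(R_{ij}/X_i-R_{ji}/X_j)$ of $\nu_i\nu_j$ vanishes.

\paragraph{Matrix elements.} To a pair $i\neq j$ we assign the labels
\[
p=|i-j|,\qquad q=\min(i+j,\,2L-i-j).
\]
They satisfy $1\le p<q\le L$ and have equal parity, and every such pair of labels occurs. The product formulas for sines give
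\begin{equation}\label{labels}
\langle i|Z|j\rangle=u_p-u_q,\qquad |y_{ij}|=Ys_ps_q,\qquad s_p=\sin\frac{p\alpha}2,\qquad Y=2\beta J,
\end{equation}
with $u_p=L^{-1}\sum_lz_l\cos(p\alpha l)$. Conversely, any real numbers $u_1,\dots,u_L$ are realized in Eq.~\eqref{labels} by the profile
\begin{equation}\label{profile}
z_l=2\sum_{p=1}^{L-1}u_p\cos(p\alpha l)+(-1)^lu_L .
\end{equation}
This follows from the orthogonality of the cosines on $l=0,\dots,L$, with half weights at the ends. The end points may be included because the wave functions vanish there. The second label $q$ is a consequence of the open boundaries, and it is essential below.

\subsection{Four and five sites}
\label{sec:small}

For $M=4$ and $M=5$ the odd labels are $1,3,5$. Take one channel $(Z,-i\cY Z')$ with coefficients $u_p$ and $v_p$, both zero for even $p$. By Eq.~\eqref{amp}, detailed balance holds if
\begin{equation}\label{small}
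v_p-v_q=\theta_{pq}(u_p-u_q),\qquad \theta_{pq}=\frac{\tanh(Ys_ps_q/2)}{Ys_ps_q},
\end{equation}
for the three odd pairs. Choose
\[
u_1-u_3=\theta_{35}-\theta_{15},\qquad u_3-u_5=\theta_{15}-\theta_{13},\qquad u_5-u_1=\theta_{13}-\theta_{35}.
\]
These differences sum to zero, and so do the right-hand sides of Eq.~\eqref{small} taken around the same cycle. Hence suitable $u_p$ and $v_p$ exist. Since $\theta_{13}>\theta_{15}>\theta_{35}$, none of the differences vanishes, and all neighboring levels are connected. This proves~(A).

\subsection{General $M$}
\label{sec:general}

For long chains we use many profiles at once. The construction has three steps.

\paragraph{Shaping the rates.} Call a power series \emph{admissible} if
\begin{equation}
m(y)=m_0-\sum_{k\ge1}m_ky^{2k},\qquad m_k\ge0,\qquad m(Y)\ge0 .
\end{equation}
For every admissible $m$ there are at most $L$ profiles $Z^{(1)},Z^{(2)},\dots$ such that
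\begin{equation}\label{shape}
\sum_n\langle i|Z^{(n)}|j\rangle^2=m(y_{ij})\qquad\text{for all }i\ne j .
\end{equation}
To see this, consider the $L\times L$ matrix
\begin{equation}
\Gamma_{pq}=\tfrac12\,\delta_{pq}\,m(Ys_p^2)+\tfrac12\sum_{k\ge1}m_kY^{2k}s_p^{2k}s_q^{2k}.
\end{equation}
It is positive semidefinite, being a nonnegative diagonal matrix plus a nonnegative combination of rank-one projectors. (This use of power series goes back to Schoenberg~\cite{Schoenberg}.) Write $\Gamma_{pq}=\sum_{n=1}^Lu^{(n)}_pu^{(n)}_q$ and define the profiles by Eq.~\eqref{profile}. We have $\Gamma_{pp}=m_0/2$, and $2\Gamma_{pq}=m_0-m(Ys_ps_q)$ for $p\ne q$. Therefore
\[
\sum_n\big(u_p^{(n)}-u_q^{(n)}\big)^2=\Gamma_{pp}+\Gamma_{qq}-2\Gamma_{pq}=m(Ys_ps_q),
\]
which is Eq.~\eqref{shape}.

\paragraph{Removing the sign restriction.} Consider an even real power series whose coefficients have arbitrary signs but satisfy
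\begin{equation}\label{wiener}
S(y)=\sigma-\xi(y),\qquad \xi(y)=\sum_{k\ge1}\xi_ky^{2k},\qquad \|\xi\|:=\sum_{k\ge1}|\xi_k|Y^{2k}<\sigma .
\end{equation}
Then $S$ is a ratio of two admissible series. Split $\xi=\xi_+-\xi_-$ according to the signs of the coefficients, and put
\begin{equation}
h=\frac{\xi_-}{\sigma-\xi_+},\qquad m^{(1)}=1-h,\qquad m^{(2)}=m^{(1)}S=\sigma-\xi_+-h\,\xi_- .
\end{equation}
The series $h$ has nonnegative coefficients and $h(0)=0$. Moreover $h(Y)<1$, because $\xi_+(Y)+\xi_-(Y)<\sigma$. Since also $S(Y)>0$, both $m^{(1)}$ and $m^{(2)}$ are admissible and strictly positive on $[-Y,Y]$.

\paragraph{The channels.} Let $b$ be an odd real polynomial, and let $w$ be an even polynomial that is nonnegative on the real line. Suppose that
\begin{equation}\label{S}
S(y)=2b(y)\coth y-1-b(y)^2-w(y)
\end{equation}
satisfies Eq.~\eqref{wiener}. By spectral factorization, $w(y)=|\tilde w(iy)|^2$ for a real polynomial $\tilde w$. We use the channels
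\begin{equation}\label{channels}
\begin{aligned}
&\big(Z,\,-ib(\cY)Z\big)\ \text{ and }\ \big(0,\,\tilde w(i\cY)Z\big)&&\text{for each profile $Z$ belonging to }m^{(1)},\\
&(Z,\,0)&&\text{for each profile $Z$ belonging to }m^{(2)}.
\end{aligned}
\end{equation}
All these operators are Hermitian. Each application of $\cY$ increases the range by at most one, so $r\le\max(\deg b,\frac12\deg w)$. With $y=y_{ij}$, Eqs.~\eqref{shape} and~\eqref{S} give the rates
\begin{equation}\label{rates}
R_{ij}=m^{(1)}(y)\big[(1-b(y))^2+w(y)\big]+m^{(2)}(y)=\frac{4\,m^{(1)}(y)\,b(y)}{e^{2y}-1}.
\end{equation}
These are the golden-rule rates of a thermal bosonic bath with the odd spectral density $m^{(1)}b$. They obey Eq.~\eqref{db}, and they are positive because $R_{ij}\ge m^{(2)}(y)>0$. The scheme~\eqref{channels} is therefore exact for all $M$ and $N$. It remains to find $b$ and $w$, a problem that no longer involves $M$.

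For nearest-neighbor feedback we take $b(y)=2y/3$ and $w=0$. The expansion of $y\coth y$ in terms of Riemann's zeta function gives
\begin{equation}
S(y)=\frac43\,y\coth y-1-\frac49y^2=\frac13-\frac83\sum_{k\ge2}(-1)^k\zeta(2k)\Big(\frac y\pi\Big)^{2k}.
\end{equation}
Thus $\sigma=1/3$, and for $Y<\pi$
\begin{equation}
\|\xi\|=\frac83\sum_{k\ge2}\zeta(2k)\Big(\frac Y\pi\Big)^{2k}=\frac43\Big(1-\frac{Y^2}3-Y\cot Y\Big).
\end{equation}
For $Y\le\pi/2$ this is at most $\frac43(1-\pi^2/12)<0.24<\sigma$. Since $Y\le\pi/2$ means $T\ge4J/\pi$, this proves~(B).

Imperfect detection can be absorbed into the construction. Taking $b=2\eta y/3$ and $w=(1/\eta-1)b^2$, the same calculation gives an exact scheme whenever $Y<\pi$ and $Y\cot Y+Y^2/3>3/(4\eta)$.

\subsection{Low temperatures}
\label{sec:low}

We now prove (C) and (D). In this subsection, the constants in $O(\cdot)$ are absolute.

\paragraph{A finite range suffices.} Let $Y>\pi/2$ and $X=2Y$. We choose $b$ to be close to $\tanh y$ on $[-X,X]$ and to cancel the nearby poles of $\coth y$. Put $k_0=\lceil2X/\pi\rceil$ and
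\[
\Pi(y)=\prod_{k=1}^{k_0}\Big(1+\frac{y^2}{\pi^2k^2}\Big),\qquad \phi(y)=\frac{\tanh y}{y\,\Pi(y)} .
\]
In the strip $|{\rm Im}\,y|\le\pi/4$, the $k$th factor of $\Pi$ has modulus at least $1-1/(16k^2)$. Hence $\phi$ is analytic and $O(1)$ there. On the real axis $\Pi(y)\le\sinh(y)/y$, so $\phi(y)\ge1/\cosh y$.

We use Bernstein's approximation theorem~\cite[Theorem 8.2]{Trefethen}. If a function is analytic and bounded by $B_0$ inside the ellipse with foci $\pm1$ and semi-axis sum $\varrho$, then its Chebyshev truncation of degree $n$ has error at most $2B_0\varrho^{-n}/(\varrho-1)$ on $[-1,1]$. After rescaling by $X$ we may take $\varrho=1+\pi/(4X)$. This yields an even real polynomial $P$ of degree $O(X^2)$ with
\[
|P-\phi|\le\sigma:=\frac1{4\cosh^2X}\qquad\text{on }[-X,X].
\]
Define $b=y\,\Pi P$. On $[-X,X]$ we have $b=(1+\epsilon)\tanh y$ with $|\epsilon(y)|\le1/(4\cosh y)$, and so
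\begin{equation}\label{S0}
S_0(y):=2b\coth y-1-b^2=\frac{(1+\epsilon)^2}{\cosh^2y}-\epsilon^2\ \ge\ \frac1{2\cosh^2y}\ \ge\ 2\sigma .
\end{equation}

The function $S_0$ is analytic in the disk of radius $\pi(k_0+\frac12)$, which lies between $2X$ and $4X$. On the boundary circle $\coth y=O(1)$. There we also have $|b|\le\frac54\,9^{\deg b}$, since a polynomial of degree $n$ that is bounded by one on $[-1,1]$ is bounded by $(2|z|+1)^n$ at any complex $z$. Hence $|S_0|\le B$ for $|y|\le2X$, with some $B\ge1$ satisfying $\ln B=O(X^2)$. The $k$th Taylor coefficient of $S_0$ is then at most $B(2X)^{-k}$ in modulus.

Let $d=O(X^2)$ be the smallest even integer with $2^{-d}B\le\sigma/4$. Let $S_d$ be the Taylor polynomial of $S_0$ of degree $d$, and define
\begin{equation}
w(y)=S_d(y)-\sigma+3B\,(y/X)^d .
\end{equation}
For real $|y|\le X$ we have $|S_0-S_d|\le2^{-d}B\le\sigma/4$, so $w>0$ by Eq.~\eqref{S0}. For real $|y|\ge X$ we have $|S_d|\le2B(y/X)^d$, so again $w\ge0$. Finally, $S=S_0-w=\sigma-\xi$ with
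\[
\xi=3B(y/X)^d-(S_0-S_d),\qquad \|\xi\|\le3B\,2^{-d}+B\,4^{-d}<\sigma .
\]
Thus Eq.~\eqref{wiener} holds. Both $b$ and $w$ have degree $O(X^2)=O(J^2/T^2)$, which proves~(C).

\paragraph{Nearest neighbors do not suffice.} Consider any nearest-neighbor scheme that obeys Eq.~\eqref{db}. Collect the coefficients of its channels into real vectors $\mathbf u_p$ and $\mathbf v_p$, absorbing a factor $Y$ into the latter. By Eqs.~\eqref{amp} and~\eqref{labels}, the downward ($+$) and upward ($-$) amplitudes are
\begin{equation}\label{pm}
(s_p-s_q)\,\mathbf d^\pm_{pq}:=\mathbf u_p-\mathbf u_q\pm s_ps_q(\mathbf v_p-\mathbf v_q),
\qquad |\mathbf d^-_{pq}|=e^{-Ys_ps_q}|\mathbf d^+_{pq}| .
\end{equation}
The second relation is detailed balance. For $M\ge6$ there are at least four odd labels, and as $M$ grows their values $s_p$ fill $[0,1]$ densely. So there is an absolute $\delta\in(0,1)$ such that, for every $M\ge6$, we can pick odd labels $p_1<p_2<p_3<p_4$ whose values $s_p$ are at least $\delta$ and differ by at least $\delta$. For now all labels are taken from these four. Let $d^\pm$ be the largest of the norms $|\mathbf d^\pm_{pq}|$, and assume
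\begin{equation}\label{cold}
e^{Y\delta^2}>24\,\delta^{-8}.
\end{equation}

The differences of $\mathbf u$, and those of $\mathbf v$, sum to zero around a triangle $p,q,t$. Combining these two identities so as to eliminate $\mathbf d^+_{pq}$ gives
\[
(s_t-s_q)(s_t-s_p)(\mathbf d^+_{qt}-\mathbf d^+_{tp})
=2s_t(s_p-s_q)\mathbf d^-_{pq}+(s_q-s_t)(s_t+s_p)\mathbf d^-_{qt}+(s_t-s_p)(s_t+s_q)\mathbf d^-_{tp}.
\]
Hence two vectors $\mathbf d^+$ that share a label differ by at most $6d^-/\delta^2$, and any two differ by at most $12d^-/\delta^2$. Since $d^-\le e^{-Y\delta^2}d^+$, Eq.~\eqref{cold} implies that all six have norm at least $d^+/2$. With $\Lambda=\exp(-Ys_{p_1}s_{p_2})\,d^+$, it follows that
\begin{equation}\label{dominant}
|\mathbf d^-_{p_1p_2}|\ge\Lambda/2,\qquad |\mathbf d^-_{pq}|\le e^{-Y\delta^2}\Lambda\quad\text{for the other five pairs}.
\end{equation}

On the other hand, the weights $\omega_p=\prod_{q\ne p}(s_p-s_q)^{-1}$ satisfy $\sum_p\omega_ps_p^k=0$ for $k=0,1,2$. Inserting Eq.~\eqref{pm}, we find the linear relation
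\[
\sum_{p<q}\omega_p\omega_q(s_p-s_q)^2\,\mathbf d^-_{pq}=0 .
\]
Its coefficients have moduli between $\delta^2$ and $\delta^{-6}$. Together with Eq.~\eqref{dominant}, this gives $\Lambda/2\le5\delta^{-8}e^{-Y\delta^2}\Lambda$, so $\Lambda=0$ by Eq.~\eqref{cold}. Therefore $\mathbf u_p$ and $\mathbf v_p$ take common values $\mathbf u_*$ and $\mathbf v_*$ on the four labels.

Now let $p$ be any other odd label, and put $\mathbf u=\mathbf u_p-\mathbf u_*$ and $\mathbf v=\mathbf v_p-\mathbf v_*$. By Eq.~\eqref{pm}, the function
\[
z\mapsto e^{2Yz}|\mathbf u-z\mathbf v|^2-|\mathbf u+z\mathbf v|^2
\]
vanishes at the eight points $z=\pm s_ps_{p_i}$. Unless $\mathbf u=\mathbf v=0$, its third derivative has at most two real zeros, so the function has at most five. Hence $\mathbf u=\mathbf v=0$.

All rates with odd $i-j$ thus vanish. The number of atoms in odd levels is then conserved, and the solution of Eq.~\eqref{pauli} is not unique. Since exactness for $N\ge2$ requires Eq.~\eqref{db}, this proves~(D).

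\subsection{System-size dependence}
\label{sec:size}

The exact schemes need a number of channels that grows with $M$. We now show that one channel is almost as good. The profile of Ref.~\cite{WE}, $z_l\propto\cot(\alpha l)$, couples distant levels. We replace it by the lowest harmonic and take
\begin{equation}\label{single}
c=2\sum_{l=1}^M\cos(\alpha l)\,n_l,\qquad
F=\tau\sum_{l=1}^{M-1}\frac{\sin[(l+\frac12)\alpha]}{\sin(3\alpha/2)}\,I_l,\qquad
\tau=\tanh\frac{E_2-E_1}{4T}.
\end{equation}
Varying $\tau$ in $(0,1)$ covers all positive temperatures. Introduce the scaled gaps and levels
\[
x_i=\beta(E_{i+1}-E_i)=4\beta J\sin(\alpha/2)\sin[(i+\tfrac12)\alpha],\qquad e_j=\sum_{i<j}x_i .
\]
By Eq.~\eqref{cont}, $F=-i(2\tau/x_1)\cY c$. By Eq.~\eqref{labels}, with $u_p=\delta_{p1}$, only neighboring levels are coupled:
\[
R_{i+1,i}=(1-\kappa_i)^2,\qquad R_{i,i+1}=(1+\kappa_i)^2,\qquad \kappa_i=\tau x_i/x_1 .
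\]
All downward rates are positive, so the solution of Eq.~\eqref{pauli} is unique and continuous in $T$. We may therefore disregard the isolated temperatures at which some $\kappa_i=1$. For every $N$, the solution is
\begin{equation}
p(\nu)\propto\exp\Big(-\sum_j\tilde e_j\nu_j\Big),\qquad \tilde e_j=\sum_{i<j}\Phi(\kappa_i),\qquad \Phi(\kappa)=2\ln\Big|\frac{1+\kappa}{1-\kappa}\Big| ,
\end{equation}
since these weights balance every transition. It is a canonical state with deformed levels $\tilde e_j$. Note that $\tilde e_1=e_1=0$ and $\tilde e_2=e_2$.

\paragraph{A bound independent of $N$.} We first show that
\begin{equation}\label{fid}
-\ln f\le\sum_{j=3}^M\Delta_j^2,\qquad \Delta_j=\artanh e^{-e_j/2}-\artanh e^{-\tilde e_j/2}.
\end{equation}
Let $\delta_j=\tilde e_j-e_j$ and $X_j=e^{-e_j-s\delta_j}$ for $0\le s\le1$. Let $Q_n$ be the $n$-particle partition function with the weights $X_j$, and put $\psi(s)=\ln Q_N$. Then
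\begin{equation}\label{psi}
-\ln f=\frac{\psi(0)+\psi(1)}2-\psi(\tfrac12)=\frac12\int_0^1\min(s,1-s)\,\psi''(s)\,ds,\qquad
\psi''=\Var\Big(\sum_j\delta_j\nu_j\Big).
\end{equation}
The sequence $Q_n$ is a convolution of geometric sequences and is thus log-concave. It is nondecreasing because $X_1=1$. For $i\ne j$,
\[
{\rm Prob}(\nu_i\ge k,\ \nu_j\ge k')=X_i^kX_j^{k'}\,Q_{N-k-k'}/Q_N .
\]
The inequality $Q_{N-k-k'}Q_N\le Q_{N-k}Q_{N-k'}$ therefore shows that different occupations have nonpositive covariance (see also Ref.~\cite{Suto}). It also gives ${\rm Prob}(\nu_j\ge k+k')\le{\rm Prob}(\nu_j\ge k)\,{\rm Prob}(\nu_j\ge k')$. Summing over $k,k'\ge1$ yields $\langle\nu_j(\nu_j-1)\rangle\le2\langle\nu_j\rangle^2$. Since ${\rm Prob}(\nu_j\ge k)\le X_j^k$, we obtain for $j\ge2$
\[
\Var\nu_j\le\langle\nu_j\rangle(1+\langle\nu_j\rangle)\le\frac{X_j}{(1-X_j)^2}.
\]
Splitting $\sum_j\delta_j\nu_j$ according to the sign of $\delta_j$ now gives
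\[
\psi''\le2\sum_{j\ge3}\frac{\delta_j^2X_j}{(1-X_j)^2}=-2\sum_{j\ge3}\frac{d^2}{ds^2}\ln(1-X_j).
\]
Inserting this into Eq.~\eqref{psi}, we find $-\ln f\le2\sum_{j\ge3}\ln\cosh\Delta_j$, which implies Eq.~\eqref{fid}.

\paragraph{A bound independent of $M$ and $T$.} The gaps satisfy
\begin{equation}\label{gaps}
x_i\ge x_1,\qquad \frac{x_i}{x_m}\ge\frac{2i+1}{2m+1}\quad(i\le m),\qquad e_j\ge\frac j2\max_{i<j}x_i .
\end{equation}
The first relation holds because $x_i$ is concave and symmetric, $x_i=x_{M-i}$. The second holds because $\sin(t)/t$ decreases on $(0,\pi)$. For the third, note that the concave positive sequence $x_0,\dots,x_j$ lies above the tent with vertices $(0,0)$, $(i,x_i)$ and $(j,0)$, whose values sum to $jx_i/2$. In addition, $\kappa_i\le x_i/4$, and the convexity of $\artanh$ gives $\Phi(\kappa_i)\ge x_i$ whenever $\kappa_i<1$.

We claim that $|\Delta_j|\le0.61/j^2$ for $j\ge3$, and distinguish three cases.

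(i) Let $t=e_j/(2j)<1$. Then $\kappa_i\le x_i/4\le t$ for $i<j$, so $x_i\le\Phi(\kappa_i)\le x_i\artanh(t)/t$. Summing gives $2jt\le\tilde e_j\le2j\artanh t$. Hence
\[
0\le\Delta_j\le\frac{1-e^{j(t-\artanh t)}}{2\sinh(jt)}
=\frac j{2\sinh(jt)}\int_0^t s^2\,\frac{e^{j(s-\artanh s)}}{1-s^2}\,ds .
\]
For $j\ge3$ the last fraction is largest at $j=3$ and $s=2/3$, where it equals $9e^2/5^{5/2}<1.2$. Using $v^3\le3\sinh v$ for $v\ge0$, we get $\Delta_j\le0.2\,jt^3/\sinh(jt)\le0.6/j^2$.

(ii) Let $e_j\ge2j$ and $\kappa_i<1$ for all $i<j$. Then $e^{\tilde e_j/2}\ge e^{e_j/2}\ge e^j\ge\frac53j^2$.

(iii) Let $m<j$ be the first index with $\kappa_m>1$; note that $m\ge2$. Then $x_m>4$, so $e_j>2j$ and again $e^{e_j/2}\ge\frac53j^2$. By Eq.~\eqref{gaps},
\[
\frac{2i+1}{2m+1}<\kappa_i<1\quad(i<m),\qquad \frac3{2i+1}<\kappa_i<\frac{2i+1}3\quad(i\ge m).
\]
The function $\Phi$ increases on $(0,1)$ and obeys $\Phi(1/\kappa)=\Phi(\kappa)$. Consequently
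\[
e^{\tilde e_j/2}\ge\prod_{i=1}^{m-1}\frac{m+i+1}{m-i}\prod_{i=m}^{j-1}\frac{i+2}{i-1}
=\binom{2m}{m-1}\frac{j(j^2-1)}{m(m^2-1)}\ge\frac58\,j(j^2-1)\ge\frac53j^2 .
\]
Here $\binom{2m}{m-1}/[m(m^2-1)]$ equals $2/3$ for $m=2$ and $5/8$ for $m=3$. For $m\ge4$ it is at least $2/3$, because $\binom{2m}{m-1}\ge\binom{2m}3$.

In cases (ii) and (iii), both terms of $\Delta_j$ lie between $0$ and $\artanh(0.6/j^2)<0.61/j^2$. This proves the claim, and Eq.~\eqref{fid} gives
\begin{equation}
-\ln f\le0.61^2\sum_{j\ge3}j^{-4}<0.0074,\qquad\text{so that}\qquad f>0.992 .
\end{equation}

\paragraph{Long chains.} All gaps are at most $x_*=2\pi\beta J/(M+1)$. If $x_*\le1$, then
\[
x_i\le\Phi(\kappa_i)\le4\artanh(x_i/4)\le x_i(1+x_*^2/45),
\]
so $0\le\delta_j\le e_jx_*^2/45$. The derivative of $\artanh e^{-x/2}$ has modulus $1/[4\sinh(x/2)]\le1/(2x)$, and hence $\Delta_j\le x_*^2/90$. Equation~\eqref{fid} yields
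\begin{equation}\label{large}
1-f\le\frac{Mx_*^4}{8100}\le\frac{(J/T)^4}{5M^3}.
\end{equation}
This completes the proof of~(E). At fillings $N/M\ge1$, Eq.~\eqref{large} includes the condensation crossover $T_c\approx8.3NJ/M^2$~\cite{Schnell}, where Ref.~\cite{WE} observed the largest errors.

\section{Interacting case}
\label{sec:int}

Since Eq.~\eqref{cont} holds for every $U$, nearest-neighbor feedback can also be adapted to the interacting spectrum. For each site we use the channel
\begin{equation}\label{local}
c_l=n_l,\qquad F_l=-\tfrac i2\cY n_l=\frac{\beta J}4(I_l-I_{l-1}),\qquad I_0=I_M=0,
\end{equation}
with detection efficiency $\eta=3/4$. A better detector can be attenuated to this value. This is a lattice analog of the completely positive Caldeira--Leggett equation of Ref.~\cite{Diosi}. Put $\Omega=J+|U|N$. We will show that, for $T\ge\Omega$,
\begin{equation}\label{intbound}
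1-f\le C_M\,e^{8N\Omega/T}\,N^2\Big(\frac\Omega J\Big)^2\Big(\frac\Omega T\Big)^8 .
\end{equation}
Here and below, $C_M$ denotes positive constants that depend only on $M$. In particular, $1-f=O(N^{-6})$ when $M$, $UN/J$ and $T/(NJ)$ are fixed. The fixed value of $UN/J$ is arbitrary, and the temperatures covered include those of order $T_c$.

In any eigenbasis of $H$, the rates are
\[
W_{ab}=G_{ab}\big(1-y_{ab}+y_{ab}^2/3\big),\qquad G_{ab}=\sum_l|\langle a|n_l|b\rangle|^2 .
\]
Thus $W_{ab}=e^{-2\chi(y_{ab})}W_{ba}$ with $\chi(y)=\artanh[y/(1+y^2/3)]$. The efficiency $3/4$ cancels the cubic error. Indeed,
\[
0\le1-\chi'(y)=\frac{y^4/9}{1-y^2/3+y^4/9}\le\frac{4y^4}{27},\qquad\text{so}\qquad|y-\chi(y)|\le|y|^5 .
\]

Let $p^T_a$ be the Gibbs weights, with extremes $p^T_{\min}$ and $p^T_{\max}$. Write a solution of Eq.~\eqref{pauli} as $p_a=g_ap^T_a$, and define
\[
K_{ab}=\tfrac12\big(W_{ab}p^T_b+W_{ba}p^T_a\big),\qquad \vartheta_{ab}=\tanh[y_{ab}-\chi(y_{ab})].
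\]
The net flux from $b$ to $a$ is $K_{ab}[g_b-g_a+\vartheta_{ab}(g_a+g_b)]$. Multiplying Eq.~\eqref{pauli} by $g_a$ and summing over $a$ gives
\[
\mathcal E:=\sum_{a,b}K_{ab}(g_a-g_b)^2=\sum_{a,b}K_{ab}\vartheta_{ab}(g_a-g_b)(g_a+g_b).
\]
By the Cauchy--Schwarz inequality, $\mathcal E\le4\sum_ag_a^2\sum_bK_{ab}\vartheta_{ab}^2$. We bound $\mathcal E$ from both sides by comparison with infinite temperature, following Holley and Stroock~\cite{HS}. The comparison rests on
\[
p^T_{\min}\,G_{ab}(1+y_{ab}^2/3)\le K_{ab}\le p^T_{\max}\,G_{ab}(1+y_{ab}^2/3).
\]

For the upper bound, note that $\sum_bG_{ab}y_{ab}^{2k}\le\sum_l\|\cY^kn_l\|^2$. A normal-ordered monomial with $n$ creation and $n$ annihilation operators has norm at most $N^n$. Commuting it with the tunneling term gives a factor $J$ and preserves $n$. Commuting it with the interaction gives a factor $U$ and raises $n$ by at most one. Hence $\|\cY^kn_l\|\le C_MN(\beta\Omega)^k$ for $k=5,6$. Since $\beta\Omega\le1$,
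\begin{equation}\label{upper}
\mathcal E\le C_M\,p^T_{\max}N^2(\beta\Omega)^{10}\sum_ag_a^2 .
\end{equation}

For the lower bound, regard $g$ as a diagonal operator and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. Using Eq.~\eqref{local} and $\beta J\le1$, we have
\[
\mathcal E\ge p^T_{\min}\sum_l\Big(\|[g,n_l]\|_2^2+\tfrac13\|[g,\cY n_l]\|_2^2\Big)
\ge\frac{p^T_{\min}(\beta J)^2}{C_M}\sum_l\Big(\|[g,n_l]\|_2^2+\|[g,I_l]\|_2^2\Big).
\]
Every unitary transformation $\mathcal U$ of the $M$ modes is a product of at most $C_M$ factors $e^{i\varphi n_l}$ and $e^{i\varphi I_l}$ with $|\varphi|\le\pi$~\cite{Reck}. Therefore $\|g-\mathcal Ug\,\mathcal U^\dag\|_2^2$ is at most $C_M$ times the last sum. These transformations act irreducibly on the $N$-boson space. The Haar average of $\mathcal Ug\,\mathcal U^\dag$ is thus a multiple $\bar g$ of the identity, and
\begin{equation}\label{lower}
\mathcal E\ge C_M^{-1}p^T_{\min}(\beta J)^2\sum_a(g_a-\bar g)^2 .
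\end{equation}
This inequality holds for every real $g$. It shows in particular that the rates connect all eigenstates, so the steady state is unique.

Let $v=\sum_ap^T_a(g_a-1)^2$. Then $v\le p^T_{\max}\sum_a(g_a-\bar g)^2$ and $p^T_{\min}\sum_ag_a^2\le1+v$. Equations~\eqref{upper} and~\eqref{lower} give
\[
\frac v{1+v}\le C_M\Big(\frac{p^T_{\max}}{p^T_{\min}}\Big)^2\frac{N^2(\beta\Omega)^{10}}{(\beta J)^2}.
\]
H\"older's inequality yields $1=\sum_ap^T_ag_a\le f^{2/3}(1+v)^{1/3}$, and so $1-f\le1-f^2\le v/(1+v)$. The spectrum of $H$ has width at most $4N\Omega$, so $p^T_{\max}/p^T_{\min}\le e^{4N\Omega/T}$. This proves Eq.~\eqref{intbound}.

\section{Conclusion}
\label{sec:concl}

We have shown that density measurements and memoryless feedback of size-independent range can realize an exact thermal bath for the ideal Bose gas on an open chain, at every positive temperature. Nearest-neighbor currents suffice for $T\ge4J/\pi$. Below a constant multiple of $J$ they do not, as soon as there are six sites and two atoms. With a single channel, as in Ref.~\cite{WE}, the fidelity exceeds $0.992$ for all system sizes and tends to one for long chains at fixed temperature. For interacting atoms, nearest-neighbor feedback becomes exact at large filling when $UN$ and $T/N$ are fixed.

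These results concern steady states in the limit of weak measurement. We have not bounded the relaxation time, or how small $\gamma$ must be for a given system size. The sharp temperature threshold for nearest-neighbor feedback and the optimal range below it remain open. The bound for interacting atoms does not reach low temperatures or the thermodynamic limit, and extending it to these regimes is a natural next step.

\begin{thebibliography}{99}
\bibitem{Wiseman} H.~M. Wiseman, \emph{Quantum theory of continuous feedback}, Phys. Rev. A \textbf{49}, 2133 (1994).
\bibitem{WEcool} L.-N. Wu and A. Eckardt, \emph{Cooling and state preparation in an optical lattice via Markovian feedback control}, arXiv:2106.03883.
\bibitem{WE} L.-N. Wu and A. Eckardt, \emph{Quantum engineering of a synthetic thermal bath for bosonic atoms in a one-dimensional optical lattice via Markovian feedback control}, arXiv:2203.15670.
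\bibitem{WEheat} L.-N. Wu and A. Eckardt, \emph{Heat transport in an optical lattice via Markovian feedback control}, arXiv:2207.13622.
\bibitem{Davies} E.~B. Davies, \emph{Markovian master equations}, Commun. Math. Phys. \textbf{39}, 91 (1974).
\bibitem{CKG} C.-F. Chen, M.~J. Kastoryano and A. Gily\'en, \emph{An efficient and exact noncommutative quantum Gibbs sampler}, arXiv:2311.09207.
\bibitem{DLL} Z. Ding, B. Li and L. Lin, \emph{Efficient quantum Gibbs samplers with Kubo--Martin--Schwinger detailed balance condition}, arXiv:2404.05998.
\bibitem{Ong} C. Ong, S.~A. Parameswaran, B. Placke and D. Hahn, \emph{Rigorous error bounds for dissipative thermal state preparation from weak system-bath coupling}, arXiv:2605.03011.
\bibitem{CDZ} H. Chen, Z. Ding and R. Zhang, \emph{Overcoming the Lamb shift in system-bath interaction models via KMS detailed balance}, arXiv:2604.15616.
\bibitem{CL} A.~O. Caldeira and A.~J. Leggett, \emph{Path integral approach to quantum Brownian motion}, Physica A \textbf{121}, 587 (1983).
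\bibitem{Diosi} L. Di\'osi, \emph{On high-temperature Markovian equation for quantum Brownian motion}, Europhys. Lett. \textbf{22}, 1 (1993).
\bibitem{Palmero} M. Palmero, X. Xu, C. Guo and D. Poletti, \emph{Thermalization with detailed-balanced two-site Lindblad dissipators}, arXiv:1901.05145.
\bibitem{Tupkary} D. Tupkary, A. Dhar, M. Kulkarni and A. Purkayastha, \emph{Searching for Lindbladians obeying local conservation laws and showing thermalization}, arXiv:2301.02146.
\bibitem{Elliott} T.~J. Elliott, W. Kozlowski, S.~F. Caballero-Benitez and I.~B. Mekhov, Phys. Rev. Lett. \textbf{114}, 113604 (2015).
\bibitem{Vorberg} D. Vorberg, W. Wustmann, H. Schomerus, R. Ketzmerick and A. Eckardt, \emph{Nonequilibrium steady states of ideal bosonic and fermionic quantum gases}, Phys. Rev. E \textbf{92}, 062119 (2015).
\bibitem{Schoenberg} I.~J. Schoenberg, \emph{Positive definite functions on spheres}, Duke Math. J. \textbf{9}, 96 (1942).
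\bibitem{Trefethen} L.~N. Trefethen, \emph{Approximation Theory and Approximation Practice}, SIAM (2013).
\bibitem{Suto} A. S\"ut\H{o}, \emph{Correlation inequalities for noninteracting Bose gases}, J. Phys. A \textbf{37}, 615 (2004).
\bibitem{Schnell} A. Schnell, D. Vorberg, R. Ketzmerick and A. Eckardt, Phys. Rev. Lett. \textbf{119}, 140602 (2017).
\bibitem{HS} R. Holley and D. Stroock, \emph{Logarithmic Sobolev inequalities and stochastic Ising models}, J. Stat. Phys. \textbf{46}, 1159 (1987).
\bibitem{Reck} M. Reck, A. Zeilinger, H.~J. Bernstein and P. Bertani, \emph{Experimental realization of any discrete unitary operator}, Phys. Rev. Lett. \textbf{73}, 58 (1994).
\end{thebibliography}

\end{document}
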